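\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\LL}{{\rm L}^2}
\newcommand{\HS}{{\rm HS}}
\newcommand{\covol}{{\rm covol}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{Orthonormal bases of translates and sampling theorems\\
on the Heisenberg group and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uhr determined the left-invariant subspaces over the Heisenberg group that have a tight frame of lattice translates. We show that all his restrictions are due to the lattice. Let $G$ be a second countable locally compact group with no compact conjugation-invariant neighbourhood of the identity. Then every nonzero closed left-invariant subspace of $\LL(G)$ has a tight frame of translates of one function, and an orthonormal basis of this kind if $G$ is connected. For unimodular $G$ the generator can be taken proportional to an admissible vector whenever such vectors exist, which gives sampling theorems. The space $\LL(G)$ itself has an orthonormal basis of translates even if $G$ is disconnected. This answers a question and disproves a conjecture of F\"uhr and Oussa. We also extend the lattice criterion to all simply connected nilpotent Lie groups.
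\end{abstract}

\section{Introduction}

We begin by fixing terminology. Throughout, $G$ is a second countable locally compact group with left Haar measure $\mu_G$ and left regular representation $\lambda_G$. All representations are unitary and strongly continuous, and act on nonzero separable Hilbert spaces. An {\bf invariant subspace} is a nonzero closed left-invariant subspace of $\LL(G)$. The group is an {\bf [IN]-group} if the identity has a compact neighbourhood that is invariant under conjugation.

\begin{defn}
Let $(\pi,\cH)$ be a representation, $\Phi\in\cH$, and $\Gamma\subset G$ countable. Put $V_\Phi f(x)=\langle f,\pi(x)\Phi\rangle$.
\begin{enumerate}
\item[(a)] The system $\pi(\Gamma)\Phi=(\pi(\gamma)\Phi)_{\gamma\in\Gamma}$ is a {\bf frame} if $\sum_\gamma|V_\Phi f(\gamma)|^2$ lies between two fixed positive multiples of $\|f\|^2$ for all $f\in\cH$. It is a {\bf tight frame with constant $c>0$} if the sum equals $c\|f\|^2$, and it is {\bf normalised} if $c=1$.
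\item[(b)] $\Phi$ is {\bf admissible} if $V_\Phi:\cH\to\LL(G)$ is an isometry. If such a vector exists, $\pi$ is {\bf square-integrable}.
\item[(c)] An invariant subspace $\cH$ of continuous functions is a {\bf sampling space} for $\Gamma$ if the restriction map $R_\Gamma:\cH\to\ell^2(\Gamma)$ is a nonzero multiple of an isometry, and some $s\in\cH$ satisfies $f=\sum_\gamma f(\gamma)s(\gamma^{-1}\cdot)$ for all $f\in\cH$, in norm and uniformly.
\end{enumerate}
\end{defn}

A tight frame of unit vectors has $c\ge1$, with equality exactly for orthonormal bases. Our point of departure is the main theorem of \cite{Fu}.

\begin{ex}[F\"uhr]\label{ex:fuhr}
Let $\Gamma$ be a lattice in the three-dimensional Heisenberg group $\HH$. It meets the centre in a subgroup $r\ZZ$, and its covolume is $dr^2$ for a positive integer $d$. Let $\cH\subset\LL(\HH)$ be an invariant subspace in which the Schr\"odinger representation with parameter $h$ has multiplicity $m(h)$. By \cite[Theorem 4.1]{Fu}, $\cH$ has a tight frame $\lambda_\HH(\Gamma)\Phi$ iff
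\begin{equation}\label{eq:fuhr}
m(h)|h|+m(h-\tfrac1r)\,|h-\tfrac1r|\le\frac1{dr}\qquad\mbox{almost everywhere.}
\end{equation}
In that case $\Phi$ is proportional to an admissible vector. Note that (\ref{eq:fuhr}) forces $\cH$ to be bandlimited, i.e., $m$ has bounded support.
\end{ex}

The remarks following that theorem point to two limitations. It is not apparent what (\ref{eq:fuhr}) should become for other groups, and lattices were chosen only for convenience. We address both. For lattices we find the criterion in every simply connected nilpotent Lie group. For general discrete sets we show that no condition on $\cH$ remains as soon as $G$ is not an [IN]-group.

The paper is organised as follows. Section 2 recalls the operator description of admissible vectors, and Section 3 states the results. Sections 4 to 6 prepare an inductive construction, in which points are added to $\Gamma$ while $\Phi$ is slightly perturbed. Section 7 completes the proofs, and Section 8 returns to $\HH$.

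Several authors have continued the work in \cite{Fu}. Currey and Mayeli \cite{CM} found an invariant subspace of $\LL(\HH)$ with an orthonormal basis of lattice translates. Thus the nonexistence statement in \cite[Theorem 4.1(iii)]{Fu} has an exception. Oussa \cite{Ou1,Ou2} obtained bandlimited multiplicity-free sampling spaces on certain classes of nilpotent groups. F\"uhr and Oussa \cite{FO} asked which nondiscrete groups have a frame of translates for all of $\LL(G)$. They excluded [IN]-groups and gave a positive answer for several classes, among them the nonunimodular type I groups. At the end of \cite[Section 2]{FO} they conjectured that only discrete groups have a Riesz basis of translates. For irreducible representations of nilpotent groups, orthonormal bases in an orbit were constructed by Gr\"ochenig and Rottensteiner \cite{GR} under structural hypotheses, and by Oussa \cite{Ou3} for all generic representations.

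The closest result to ours is Oussa's recent storage theorem \cite{Ou4}. Under a mixing and expansion hypothesis, which holds for instance for $\lambda_\HH$, it gives frames $\pi(\Gamma)\Phi$ with bounds $(1\pm\eps)^2$. These are perturbations of highly redundant systems, and the theorem does not give exact tightness. Lemma \ref{lem:add} below uses its basic device: a small multiple of a target vector is stored far away in the generator and is retrieved by many group elements. A similar device appears in \cite{FOSZ} for translates in ${\rm L}^p(\RR^n)$, $p>2$. The new steps here are those that produce exact tightness, orthogonality and admissibility. Our lattice criterion adapts Bekka's method \cite{Be}, developed for irreducible square-integrable representations.

\section{Admissible vectors and dimension}

In this section $G$ is unimodular. See \cite{Di,Fu2} for the following facts. The von Neumann algebra $\cM=\lambda_G(G)''$ carries the Plancherel trace $\tau$, which is faithful, normal and semifinite. Identifying $f$ with the operator $g\mapsto f*g$ identifies $\LL(G)$ with $\LL(\cM,\tau)$. Left translation becomes left multiplication by $\lambda_G(x)$, and $V_\Phi f=f\Phi^*$. We write $\|\cdot\|$ for the Hilbert space norm and $\|\Phi\|_\infty$ for the norm in $\cM$. The latter is also the operator norm of $V_\Phi$.

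The invariant subspaces are the spaces $\cH=\LL(G)P$, with $P\in\cM$ a nonzero projection. We put
\[ \dim_G\cH=\tau(P). \]
If $G$ is of type I, then $\dim_G\cH=\int_{\widehat G}m\,d\nu_G$, where $m$ is the multiplicity function of $\cH$ and $\nu_G$ is the Plancherel measure. A vector $\Phi\in\cH$ is admissible for $\cH$ iff $\Phi\in\cM$ and $\Phi^*\Phi=P$. Hence admissible vectors exist iff $\dim_G\cH<\infty$. In that case we can rescale $\mu_G$ so that $\tau(P)=1$. This changes unit vectors and admissible vectors only by scalar factors.

\begin{lemma}\label{lem:adm}
Let $\cH=\LL(G)P$ with $\tau(P)=1$.
\begin{enumerate}
\item[(a)] If unit vectors $\Phi_s\in\cH$ converge to $\Phi$ and $\limsup\|\Phi_s\|_\infty\le1$, then $\Phi$ is admissible.
\item[(b)] For every $\Psi\in\cM P$ there is an admissible $\Psi'$ with $\|\Psi-\Psi'\|\le\|\Psi^*\Psi-P\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
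(a) Fatou's lemma gives $\|V_\Phi\|\le1$, so $\Phi^*\Phi\le P$. Both sides have trace $1$, hence they are equal.

(b) The support projections of $\Psi$ are finite, and equivalent finite projections have equivalent complements \cite[Proposition V.1.38]{Ta}. Thus $\Psi=u|\Psi|$ with a unitary $u\in\cM$. Take $\Psi'=uP$ and use $|t-1|\le|t^2-1|$ for $t\ge0$.
\end{proof}

Now let $\Gamma<G$ be a lattice, and let $Z$ be its intersection with the centre of $G$. Let $\mu_{\widehat Z}$ be the Haar probability measure on the dual of $Z$. For Borel sets $B\subset\widehat Z$, the spectral projections $z_B$ of $\lambda_G|_Z$ are central in $\cM$. We define a measure on $\widehat Z$ by
\[ \omega_\cH(B)=\dim_G(z_B\cH)=\tau(z_BP). \]
For type I groups, $\omega_\cH$ is the image of $m\,d\nu_G$ under the map that sends an irreducible representation to the character by which $Z$ acts in it.

\section{Main results}

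We say that a group has {\bf regular squares} if $\{x:x^2\in A\}$ is a null set whenever $A$ is. Every connected Lie group has this property. Indeed, the squaring map is analytic and has invertible differential at the identity, so it is a local diffeomorphism outside a closed null set.

\begin{thm}\label{thm:main}
Assume that $G$ is not an [IN]-group, and let $\cH\subset\LL(G)$ be any invariant subspace.
\begin{enumerate}
\item[(i)] For every $c>1$ there are a unit vector $\Phi\in\cH$ and a discrete set $\Gamma\subset G$ such that $\lambda_G(\Gamma)\Phi$ is a tight frame of $\cH$ with constant $c$.
\item[(ii)] There is an orthonormal basis $\lambda_G(\Gamma)\Phi$ of $\cH$, provided that $G$ is connected, or $G$ has regular squares, or $\cH=\LL(G)$.
\item[(iii)] If $G$ is unimodular and $\dim_G\cH<\infty$, then in (i) and (ii) one can choose $\Phi$ proportional to an admissible vector.
\end{enumerate}
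\end{thm}

The first consequence settles the question and the conjecture in \cite{FO}.

\begin{cor}\label{cor:FT}
For a second countable locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\LL(G)$ has a frame $\lambda_G(\Gamma)\Phi$.
\item[(b)] $\LL(G)$ has an orthonormal basis $\lambda_G(\Gamma)\Phi$.
\item[(c)] Every invariant subspace has a tight frame $\lambda_G(\Gamma)\Phi$.
\item[(d)] $G$ is discrete or is not an [IN]-group.
\end{enumerate}
\end{cor}

The second describes all sampling spaces up to equivalence.

\begin{cor}\label{cor:samp}
Let $G$ be unimodular and not an [IN]-group. A representation of $G$ is equivalent to left translation on some sampling space iff it is square-integrable. If $G$ is connected or has regular squares, the sampling space can be chosen so that $R_\Gamma$ is onto.
\end{cor}

The construction is not tied to the regular representation. For a closed normal subgroup $N$, we call $\pi$ {\bf mixing modulo $N$} if $\pi(x)\to0$ weakly as $xN\to\infty$ in $G/N$.

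\begin{thm}\label{thm:mixing}
Let $\pi$ be mixing modulo $N$, and assume that $G/N$ is not an [IN]-group. For every $c>1$ there is a tight frame $\pi(\Gamma)\Phi$ of unit vectors with constant $c$. If $G/N$ is connected or has regular squares, there is an orthonormal basis $\pi(\Gamma)\Phi$.
\end{thm}

In particular, the nearly tight frames obtained in \cite[Theorems 1.2 and 1.4]{Ou4} can be replaced by orthonormal bases:

\begin{cor}\label{cor:irr}
Let $G$ be an exponential solvable Lie group, or a connected semisimple Lie group with finite centre. Every infinite-dimensional irreducible representation $\pi$ of $G$ has an orthonormal basis $\pi(\Gamma)\Phi$.
\end{cor}

Finally we give the general form of (\ref{eq:fuhr}), for a lattice fixed in advance.

\begin{thm}\label{thm:lattice}
Let $\Gamma<G$ be a lattice such that every element of $\Gamma\setminus Z$ has infinitely many conjugates in $\Gamma$. This holds for all lattices in connected, simply connected nilpotent Lie groups. Let $\cH$ be an invariant subspace.
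\begin{enumerate}
\item[(i)] $\cH$ has a tight frame $\lambda_G(\Gamma)\Phi$ iff $\covol(\Gamma)\,\omega_\cH\le\mu_{\widehat Z}$.
\item[(ii)] If such a frame is normalised, then $\covol(\Gamma)^{-1/2}\Phi$ is admissible.
\item[(iii)] $\cH$ has an orthonormal basis $\lambda_G(\Gamma)\Phi$ iff $\covol(\Gamma)\,\omega_\cH=\mu_{\widehat Z}$.
\end{enumerate}
\end{thm}

\begin{rems}
\begin{enumerate}
\item For connected groups, Theorem \ref{thm:main} covers every invariant subspace and every possible frame constant. By Corollary \ref{cor:FT}, the assumption on $G$ cannot be relaxed among nondiscrete groups. The condition $\dim_G\cH<\infty$ in part (iii) is necessary.
\item One case of Theorem \ref{thm:main}(ii) is left open: proper subspaces of $\LL(G)$ when $G$ is disconnected and does not have regular squares. There we obtain only the constants $c>1$.
\item The sets $\Gamma$ in Theorems \ref{thm:main} and \ref{thm:mixing} are not explicit. We claim neither relative density for $\Gamma$ nor any decay for $\Phi$.
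\end{enumerate}
\end{rems}

\section{Escaping sequences and generic points}

The assumption on the group enters only through the following lemma. The link between [IN]-groups and conjugation-invariant functions used in its proof is classical; compare \cite{Mo}.

\begin{lemma}\label{lem:escape}
Suppose that $G/N$ is not an [IN]-group. There is a sequence $(y_j)$ in $G$ such that, modulo $N$, we have $y_j\to\infty$ and $y_jxy_j^{-1}\to\infty$ for almost every $x\in G$. If $G/N$ is connected or has regular squares, we can also arrange that $y_jx^2y_j^{-1}\to\infty$ modulo $N$ for almost every $x$.
\end{lemma}

\begin{proof}
Preimages of null sets under quotient maps are null, so we may assume that $N$ is trivial. If $G$ is connected, it has a compact normal subgroup whose quotient is a Lie group \cite{MZ}. This quotient is again not an [IN]-group, it has regular squares, and we may replace $G$ by it. For groups with regular squares the second assertion follows from the first. So it remains to prove the first.

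We claim that $\inf_y\mu_G(K\cap y^{-1}Ky)=0$ for every compact $K$. If $G$ is not unimodular, already $\mu_G(y^{-1}Ky)$ has infimum $0$. Let $G$ be unimodular, and suppose that the infimum is positive. Let $\zeta$ be the element of least norm in the closed convex hull of the indicator functions $\chi_{y^{-1}Ky}$ in $\LL(G)$. Then $\langle\zeta,\chi_K\rangle>0$, and $\zeta$ is conjugation-invariant by uniqueness. The function $x\mapsto\langle\lambda_G(x)\zeta,\zeta\rangle$ is continuous and conjugation-invariant, and it vanishes at infinity. The set where its modulus is at least $\|\zeta\|^2/2$ is a compact invariant neighbourhood of the identity. This contradiction proves the claim.

Choose increasing compact sets $K_j$ whose interiors cover $G$, and $y_j$ with
\[ \mu_G(K_j\cap y_j^{-1}K_jy_j)<2^{-j}. \]
By the Borel--Cantelli lemma, almost every $x$ satisfies $y_jxy_j^{-1}\notin K_j$ for all large $j$. This also shows that $(y_j)$ has no relatively compact subsequence.
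\end{proof}

For the construction we fix $(\pi,\cH)$ as in Theorem \ref{thm:mixing} and $(y_j)$ as in the lemma. Subrepresentations of $\lambda_G$ are included, with $N$ trivial. The operators $\pi(y_j)$ and $\pi(y_j^{-1})$ tend weakly to $0$, and the Borel set
\[ \Omega=\{x\in G:\ \pi(y_jxy_j^{-1})\to0\mbox{ weakly}\} \]
is conull. It does not contain the identity. If $G/N$ is connected or has regular squares, we also have
\begin{equation}\label{eq:sq}
x^2\in\Omega\quad\mbox{for almost every }x\in G.
\end{equation}

All vectors will be taken from a Banach space $\cD\subset\cH$ with a distinguished element $\xi$. We treat three settings at once.
\begin{enumerate}
\item[(A)] $\cD=\cH$ with its norm, and $\xi$ is any unit vector.
\item[(B)] $G$ is unimodular and $\cH=\LL(G)P$ with $\tau(P)=1$. Here $\cD=\cM P$ with the norm $\|\cdot\|_\infty$, and $\xi=P$.
\item[(C)] $\cH=\LL(G)$. Here $\cD$ is the real space of real-valued functions with the $\LL$-norm, and $\xi\ge0$ is a unit vector.
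\end{enumerate}
In each setting $\cD$ is total in $\cH$, the group acts isometrically on $\cD$, and
\[ \|\cdot\|\le\|\cdot\|_\cD,\qquad \|\xi\|=\|\xi\|_\cD=1. \]
The term ``unit vector'' always refers to the norm of $\cH$.

Call a tuple $(x_1,\dots,x_m)\in G^m$ {\bf escaping} if the following hold:
\begin{itemize}
\item $\Omega$ contains every product $x_{i_1}^{\pm1}\cdots x_{i_r}^{\pm1}$ in which some index occurs exactly once among $i_1,\dots,i_r$;
\item if (\ref{eq:sq}) holds, then $(x_i^{-1}x_l)^2\in\Omega$ for $i\ne l$.
\end{itemize}
The entries of such a tuple are distinct. Almost every tuple is escaping, by Fubini's theorem, because translations and inversion preserve null sets.

Call $F\in G^m$ {\bf generic} if it is escaping and, for every $n\ge1$, almost every extension of $F$ by $n$ points is escaping. The empty tuple is generic. Fubini's theorem also shows that
\begin{equation}\label{eq:generic}
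\mbox{almost every extension of a generic tuple by $n$ points is generic.}
\end{equation}

For $F=(x_1,\dots,x_m)$ and $\Phi\in\cH$ define
\[ S_{F,\Phi}:\CC^m\to\cH,\quad S_{F,\Phi}\alpha=\sum_i\alpha_i\pi(x_i)\Phi,
\qquad E(F,\Phi)=S_{F,\Phi}^*S_{F,\Phi}-\|\Phi\|^2I. \]
Thus $E(F,\Phi)$ is the off-diagonal part of the Gram matrix, and $\|S_{F,\Phi}^*h\|^2=\sum_i|\langle h,\pi(x_i)\Phi\rangle|^2$. We denote the Hilbert--Schmidt norm by $\|\cdot\|_\HS$.

We also fix the desired frame constant $c\ge1$. {\em The value $c=1$ is allowed only if (\ref{eq:sq}) holds or we are in setting (C).}

\begin{defn}
A pair $(F,\Phi)$ is {\bf good} if $F$ is generic, $\Phi\in\cD$ is a unit vector, and
\[ \|S_{F,\Phi}\|^2<c\quad\mbox{in case }c>1,\qquad\quad E(F,\Phi)=0\quad\mbox{in case }c=1. \]
\end{defn}

\section{Adding points}

The next lemma adds a block of points whose frame vectors together pick up a prescribed vector $f$. It also records the effect on the Gram matrix.

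\begin{lemma}\label{lem:add}
Let $F\in G^m$ be generic, $\Phi\in\cD$ a unit vector, and $S=S_{F,\Phi}$. Let $f\in\cD$, $h\in\cH$ and $\eps>0$. There are $n\ge1$, a generic extension $F'$ of $F$ by $n$ points, and a unit vector $\Phi'\in\cD$ such that, with $S'=S_{F',\Phi'}$,
\[ \|\Phi'-\Phi\|_\cD<\eps,\qquad
\|S'^*h\|^2>\|S^*h\|^2+|\langle h,f\rangle|^2-\eps,\qquad
\|S'^*S'-M_n\|_\HS<\eps. \]
Here $M_n$ is the matrix of the Hermitian form
\begin{equation}\label{eq:M}
\CC^m\oplus\CC^n\ni(\alpha,\beta)\mapsto\|S\alpha+\langle\beta,{\bf e}\rangle f\|^2+\|\beta\|^2,
\qquad {\bf e}=n^{-1/2}(1,\dots,1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$ for the moment. By (\ref{eq:generic}) we can choose $k_1,\dots,k_n$ in the nonempty open set $\{k:\|\pi(k)f-f\|<n^{-1/2}\}$ such that $k_i^{-1}k_l\in\Omega$ for $i\ne l$, and such that
\[ F_j=(F,k_1y_j^{-1},\dots,k_ny_j^{-1}) \]
is generic for every $j$. As $j\to\infty$, the vectors $v_{i,j}=\pi(k_iy_j^{-1})\Phi$ tend weakly to $0$, and
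\[ \langle v_{l,j},v_{i,j}\rangle=\langle\pi(y_jk_i^{-1}k_ly_j^{-1})\Phi,\Phi\rangle\to\delta_{il}. \]
Hence the operators $T_j(\alpha,\beta)=S\alpha+\langle\beta,{\bf e}\rangle f+\sum_i\beta_iv_{i,j}$ satisfy
\begin{equation}\label{eq:model}
T_j^*T_j\to M_n,\qquad \|T_j^*h\|^2\to\|S^*h\|^2+|\langle h,f\rangle|^2.
\end{equation}

Put $\Psi_j=\Phi+n^{-1/2}\pi(y_j)f$. Then $\pi(k_iy_j^{-1})\Psi_j=v_{i,j}+n^{-1/2}\pi(k_i)f$. Comparing columns, we obtain
\[ \|S_{F_j,\Psi_j}-T_j\|_\HS^2\le\frac{m\|f\|^2+1}{n}. \]
Moreover $\|\Psi_j\|^2\to1+\|f\|^2/n$. Replacing $\Psi_j$ by $\Phi_j=\Psi_j/\|\Psi_j\|$ changes $S_{F_j,\Psi_j}$ by $\sqrt{m+n}\,\big|\|\Psi_j\|-1\big|$ in Hilbert--Schmidt norm. Finally, $\|M_n\|\le\|S\|^2+\|f\|^2+1$. So there is a constant $C$, independent of $n$, such that for all sufficiently large $j$
\[ \|\Phi_j-\Phi\|_\cD\le Cn^{-1/2},\qquad \|S_{F_j,\Phi_j}-T_j\|_\HS\le Cn^{-1/2},\qquad \|T_j\|\le C. \]
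The last two bounds give $\|S_{F_j,\Phi_j}^*S_{F_j,\Phi_j}-T_j^*T_j\|_\HS\le3C^2n^{-1/2}$. In view of (\ref{eq:model}), it suffices to choose first $n$ and then $j$ large.
\end{proof}

\section{Restoring orthogonality and admissibility}

We show next that a Gram matrix which is nearly diagonal in Hilbert--Schmidt norm can be made exactly diagonal by a small change of the generator. It is essential that the size of the change does not depend on the number of points.

\begin{prop}\label{prop:correct}
Assume (\ref{eq:sq}) or setting (C). There is an absolute constant $C_*$ with the following property. For generic $F$, $\Psi\in\cD$, $h\in\cH$ and $\eps>0$, there exists $u\in\cD$ with
\[ E(F,\Psi+u)=0,\qquad \|u\|_\cD\le C_*\|E(F,\Psi)\|_\HS^{1/2},\qquad \|S_{F,u}^*h\|\le\eps. \]
\end{prop}

The proof needs some notation and a moment estimate. Write $F=(x_1,\dots,x_m)$ and $w_{il}=x_i^{-1}x_l$. Let $\cE$ be the real Hilbert space of Hermitian $m\times m$ matrices with zero diagonal, with the Hilbert--Schmidt scalar product. In setting (C) we admit only real matrices. For $a\in\cE$ the operator
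\[ \pi[a]=\sum_{i\ne l}\overline{a_{il}}\,\pi(w_{il}) \]
is selfadjoint. For every $\Psi\in\cD$ we have $E(F,\Psi)\in\cE$ and
\begin{equation}\label{eq:dual}
\langle E(F,\Psi),a\rangle=\langle\pi[a]\Psi,\Psi\rangle.
\end{equation}
Put $\xi_j=\pi(y_j^{-1})\xi$. The $C^*$-algebra generated by the $\pi(x_i)$ is separable, so along a subsequence the limit
\[ \varphi(T)=\lim_j\langle T\xi_j,\xi_j\rangle \]
exists for all its elements. Then $\varphi$ is a state, and $\varphi(\pi(w))=0$ for every word $w$ in the $x_i$ that belongs to $\Omega$.

\begin{lemma}\label{lem:moment}
There is an absolute constant $C_0$ such that, for all $r\ge1$ and $a^1,\dots,a^r\in\cE$,
\[ |\varphi(\pi[a^1]\cdots\pi[a^r])|\le(C_0r)^r\prod_{s=1}^r\|a^s\|_\HS. \]
\end{lemma}

\begin{proof}
Expand the product into a sum over $(i_1,l_1,\dots,i_r,l_r)$. Since $F$ is escaping, a term vanishes if some index occurs exactly once. Every other term has modulus at most $\prod_s|a^s_{i_sl_s}|$.

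Let $X_1,\dots,X_m$ be independent random variables, equal to $2$ with probability $1/3$ and to $-1$ with probability $2/3$. Then $\mathbb EX_i=0$ and $\mathbb EX_i^k\ge1$ for all $k\ge2$. Put $Y_s=\sum_{i\ne l}|a^s_{il}|X_iX_l$. Termwise comparison and H\"older's inequality give
\[ |\varphi(\pi[a^1]\cdots\pi[a^r])|\le\mathbb E(Y_1\cdots Y_r)\le\prod_s(\mathbb E|Y_s|^r)^{1/r}. \]
The Hanson--Wright inequality \cite[Theorem 1.1]{RV}, applied to these bounded centred variables, gives an absolute $c_0>0$ with
\[ \mathbb P\big(|Y_s|>t\|a^s\|_\HS\big)\le2\exp(-c_0\min(t,t^2))\qquad(t>0). \]
Integrating this bound yields $(\mathbb E|Y_s|^r)^{1/r}\le C_0r\|a^s\|_\HS$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:correct}]
Put $\sigma_{il}=\varphi(\pi(w_{il}^2))$ for $i\ne l$. Under (\ref{eq:sq}) these numbers vanish. In setting (C) we have $\sigma_{il}=\sigma_{li}\ge0$, because $\xi\ge0$. The word $w_{il}w_{i'l'}$ belongs to $\Omega$ unless $\{i,l\}=\{i',l'\}$. In both cases we therefore have, for $a,b\in\cE$,
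\begin{equation}\label{eq:second}
\varphi(\pi[a])=0,\qquad
\varphi(\pi[a]\pi[b])=\varphi(\pi[b]\pi[a])=\sum_{i\ne l}(1+\sigma_{il})\,b_{il}\overline{a_{il}}.
\end{equation}

Let $T_b=I-\sin\pi[b]$. This operator is selfadjoint, and it maps $\cD$ to itself with norm at most $2$. (In setting (B) it is left multiplication by an element of $\cM$ of norm at most $2$.) The $p$th Taylor coefficient of $1-\sin t$ has modulus at most $1/p!$. Expanding both factors $T_b$ and using (\ref{eq:second}) and Lemma \ref{lem:moment}, we find
\[ \big|\varphi(T_b\pi[a]T_b)+2\varphi(\pi[a]\pi[b])\big|
\le\|a\|_\HS\sum_{r\ge2}\frac{2^r}{r!}\big(C_0(r+1)\big)^{r+1}\|b\|_\HS^r. \]
The power series has positive radius of convergence and starts with the quadratic term. Hence there is an absolute $\kappa>0$ such that
\begin{equation}\label{eq:rest}
\big|\varphi(T_b\pi[a]T_b)+2\varphi(\pi[a]\pi[b])\big|\le\frac\kappa2\|a\|_\HS
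\qquad\mbox{whenever }\|b\|_\HS\le\kappa.
\end{equation}

Let $E=E(F,\Psi)$ and $\rho=\|E\|_\HS$. We may assume $\rho>0$. Define
\[ b_{il}=\frac{\kappa E_{il}}{\rho(1+\sigma_{il})},\qquad
u_j=\Big(\frac\rho{2\kappa}\Big)^{1/2}T_b\,\xi_j. \]
Then $b\in\cE$, $\|b\|_\HS\le\kappa$, and $\varphi(\pi[a]\pi[b])=\kappa\rho^{-1}\langle E,a\rangle$. Also $\|u_j\|_\cD\le(2\rho/\kappa)^{1/2}$, and $u_j\to0$ weakly. By (\ref{eq:dual}), along the subsequence defining $\varphi$,
\[ \langle E(F,\Psi+u_j),a\rangle\to\langle E,a\rangle+\frac\rho{2\kappa}\varphi(T_b\pi[a]T_b). \]
By (\ref{eq:rest}) the limit has modulus at most $\frac\rho4\|a\|_\HS$. Since $\cE$ is finite-dimensional, some $j$ satisfies
\[ \|E(F,\Psi+u_j)\|_\HS\le\rho/2\qquad\mbox{and}\qquad\|S_{F,u_j}^*h\|\le\eps/2. \]

Repeat this step with $\Psi+u_j$ and $\eps/2$ in place of $\Psi$ and $\eps$, and so on. The increments have $\cD$-norms at most $(2^{1-s}\rho/\kappa)^{1/2}$ for $s=0,1,\dots$, and their sum $u$ has the required properties.
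\end{proof}

In setting (B) we need a second correction, which brings $\|\Phi\|_\infty$ back close to $1$.

\begin{lemma}\label{lem:fill}
In setting (B), let $(F,\Phi)$ be good and $\|\Phi\|_\infty^2\le1+\delta$. There is a sequence of good pairs $(F,\Phi^{(j)})$ such that $\|\Phi^{(j)}\|_\infty\to1$ and $\Phi^{(j)}\to(1+\delta)^{-1/2}\Phi$ weakly in $\cH$. In particular $\lim_j\|\Phi^{(j)}-\Phi\|^2=2-2(1+\delta)^{-1/2}\le\delta$.
\end{lemma}

\begin{proof}
The element $\zeta=((1+\delta)P-\Phi^*\Phi)^{1/2}$ of $P\cM P$ has $\|\zeta\|^2=\delta$. Put
\[ \Psi_j=(1+\delta)^{-1/2}\big(\Phi+\lambda_G(y_j^{-1})\zeta\big),\qquad W_j=\Phi^*\lambda_G(y_j^{-1})\zeta. \]
Then $(1+\delta)(\Psi_j^*\Psi_j-P)=W_j+W_j^*$. With $g_1=\Phi\Phi^*$ and $g_2=\zeta^2$ regarded as functions in $\LL(G)$,
\[ \|W_j\|^2=\tau\big(\lambda_G(y_j)g_1\lambda_G(y_j^{-1})g_2\big)
=\int_Gg_1(x)\overline{g_2(y_jxy_j^{-1})}\,d\mu_G(x). \]
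Such integrals tend to $0$ for $g_1,g_2\in C_c(G)$, by Lemma \ref{lem:escape} and dominated convergence. By density they do so for all $g_1,g_2\in\LL(G)$. Lemma \ref{lem:adm}(b) now provides admissible vectors $\Psi_j'$ with $\|\Psi_j'-\Psi_j\|\to0$. They satisfy $\|\Psi_j'\|=\|\Psi_j'\|_\infty=1$ and have the required weak limit. Since $x_i^{-1}x_l\in\Omega$ for $i\ne l$,
\[ S_{F,\Psi_j'}^*S_{F,\Psi_j'}\to\frac{S_{F,\Phi}^*S_{F,\Phi}+\delta I}{1+\delta}. \]
If $c>1$, the limit has norm less than $c$, and we take $\Phi^{(j)}=\Psi_j'$ for large $j$. If $c=1$, the limit is $I$. Proposition \ref{prop:correct} then gives $u_j$ with $\|u_j\|_\infty\to0$ and $E(F,\Psi_j'+u_j)=0$, and we normalise $\Psi_j'+u_j$.
\end{proof}

\section{Proofs of the main results}

The inductive step makes the frame identity nearly true for one given vector. For $c=1$ it rests on the following observation. Applying Lemma \ref{lem:add} with $\|f\|^2=\theta$ gains an amount of order $\theta$ in the frame sum, but adds only about $\theta^2$ to $\|E\|_\HS^2$. Many small steps therefore give a fixed gain with an arbitrarily small error.

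\begin{prop}\label{prop:step}
Let $(F,\Phi)$ be good, $h\in\cD$ a unit vector, and $\eps>0$. There is a good pair $(F',\Phi')$, with $F'$ extending $F$, such that
\[ \|\Phi'-\Phi\|_\cD<\eps\qquad\mbox{and}\qquad\|S_{F',\Phi'}^*h\|^2>c-\eps. \]
\end{prop}

\begin{proof}
{\em The case $c>1$.} Fix $0<\theta<1-1/c$. With $S=S_{F,\Phi}$, the operator $R=cI-SS^*$ is positive and invertible. Put
\[ \rho=\langle Rh,h\rangle=c-\|S^*h\|^2,\qquad f=(\theta/\rho)^{1/2}Rh\in\cD. \]
Then $|\langle h,f\rangle|^2=\theta\rho$. For $g\in\cH$, the Cauchy--Schwarz inequality for $R$ gives $|\langle g,f\rangle|^2\le\theta\langle Rg,g\rangle$. That is, $\|S^*g\|^2+\theta^{-1}|\langle g,f\rangle|^2\le c\|g\|^2$. Passing to adjoints,
\[ \|S\alpha+tf\|^2\le c\,(\|\alpha\|^2+\theta|t|^2)\qquad(\alpha\in\CC^m,\ t\in\CC). \]
So the form (\ref{eq:M}) is at most $c\|\alpha\|^2+(c\theta+1)\|\beta\|^2$. If $\beta\ne0$, this is strictly less than $c\|(\alpha,\beta)\|^2$. If $\beta=0$ and $\alpha\ne0$, the form equals $\|S\alpha\|^2<c\|\alpha\|^2$. Hence $\|M_n\|<c$. Moreover $\|M_n\|=\|M_1\|$, since $M_n$ is unitarily equivalent to $M_1\oplus I_{n-1}$ and $\|M_1\|\ge1$.

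Apply Lemma \ref{lem:add} with a tolerance smaller than $c-\|M_1\|$ and $\theta\rho/2$. We obtain a good pair whose deficit $c-\|S'^*h\|^2$ is at most $(1-\theta/2)\rho$, and whose generator is as close to $\Phi$ in $\cD$ as we wish. Finitely many repetitions prove the assertion.

{\em The case $c=1$.} Let $0<\eta<1$, choose an integer $K>32\eta^{-6}$, and put $\theta=4/(K\eta^2)$. Starting from $(F,\Phi)$, we repeat the following step. Let $S$ and $E$ belong to the current pair, which need not be good, and let $Q$ be the projection onto the orthogonal complement of the range of $S$. If $\|Qh\|<\eta$, stop. Otherwise apply Lemma \ref{lem:add} with
\[ f=\sqrt\theta\,Qh/\|Qh\|\in\cD. \]
Since $S^*f=0$, we have $M_n=S^*S\oplus(I+\theta\,{\bf e}{\bf e}^*)$. Thus
\[ \|M_n-I\|_\HS^2=\|E\|_\HS^2+\theta^2,\qquad|\langle h,f\rangle|^2\ge\theta\eta^2. \]
With a sufficiently small tolerance, the step increases $\|E\|_\HS^2$ by at most $2\theta^2$, increases $\|S^*h\|^2$ by at least $\theta\eta^2/2$, and moves the generator by at most $\eta/K$ in $\cD$.

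During the first $K$ steps we have $\|E\|_\HS^2\le2K\theta^2<\eta^2$, and so $\|S\|^2\le1+\eta<2$. Performing all $K$ steps would give $\|S^*h\|^2\ge2$, which is impossible. The procedure therefore stops earlier, at a pair $(F',\Psi)$ with
\[ \|\Psi-\Phi\|_\cD\le\eta,\qquad\|E(F',\Psi)\|_\HS<\eta,\qquad\|Qh\|<\eta. \]
For this pair $S^*S\ge(1-\eta)I$, hence $SS^*\ge(1-\eta)(I-Q)$ and $\|S^*h\|^2\ge(1-\eta)(1-\eta^2)$.

Proposition \ref{prop:correct} gives $u$ with $E(F',\Psi+u)=0$, $\|u\|_\cD\le C_*\sqrt\eta$ and $\|S_{F',u}^*h\|\le\eta$. For small $\eta$ put $\Phi'=(\Psi+u)/\|\Psi+u\|$. Then $(F',\Phi')$ is good, and
\[ \|S_{F',\Phi'}^*h\|\ge\frac{\sqrt{(1-\eta)(1-\eta^2)}-\eta}{1+C_*\sqrt\eta}. \]
As $\eta\to0$, this bound tends to $1$ and $\|\Phi'-\Phi\|_\cD\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:mixing}]
Choose a sequence $(h_s)_{s\ge1}$ of unit vectors in $\cD$ that is total in $\cH$ and repeats each of its terms infinitely often. Let $F_0$ be empty and $\Phi_0=\xi$. By Proposition \ref{prop:step} there are good pairs $(F_s,\Phi_s)$, with $F_s$ extending $F_{s-1}$, such that
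\begin{equation}\label{eq:ind}
\|\Phi_s-\Phi_{s-1}\|<\eps_s,\qquad\|S_{F_s,\Phi_s}^*h_s\|^2>c-\eps_s,
\qquad\mbox{where }\eps_s=\frac{2^{-s}}{1+|F_{s-1}|}.
\end{equation}
Let $\Gamma$ be the set of all entries of the $F_s$, and let $\Phi=\lim\Phi_s$, a unit vector in $\cH$. Since $\|\Phi-\Phi_s\|\le2^{-s}/(1+|F_s|)$, we have
\[ \|S_{F_s,\Phi}-S_{F_s,\Phi_s}\|\le2^{-s}. \]
As $\|S_{F_s,\Phi_s}\|^2\le c$, the formula $\langle Tg,g\rangle=\sum_{\gamma\in\Gamma}|\langle g,\pi(\gamma)\Phi\rangle|^2$ defines an operator with $0\le T\le cI$. Each $h_s$ recurs infinitely often, so (\ref{eq:ind}) gives $\langle Th_s,h_s\rangle=c$. The positive operator $cI-T$ therefore vanishes on a total set, and $T=cI$.

Thus $\pi(\Gamma)\Phi$ is a tight frame of unit vectors with constant $c$, and an orthonormal basis if $c=1$. The set $\Gamma$ has no accumulation point $x$, for otherwise the frame sum of $\pi(x)\Phi$ would diverge.

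Setting (A) proves Theorem \ref{thm:mixing}, and with it Theorem \ref{thm:main}(i) and the first two cases of (ii). Setting (C) proves the case $\cH=\LL(G)$.

It remains to prove (iii). Since $G$ is not discrete, $\dim_G\LL(G)=\infty$, so the third case of (ii) does not arise. We work in setting (B), put $\delta_s=\eps_s^2/(9c)$, and require in addition to (\ref{eq:ind}) that
\begin{equation}\label{eq:ind2}
\|\Phi_s\|_\infty^2<1+\delta_{s+1}.
\end{equation}
This holds for $\Phi_0=P$. At stage $s$, apply Proposition \ref{prop:step} with a tolerance below $\eps_s/2$, so small that the resulting pair $(F_s,\Psi)$ still satisfies $\|\Psi\|_\infty^2<1+\delta_s$. This determines $\delta_{s+1}$. Lemma \ref{lem:fill} gives good pairs $(F_s,\Psi^{(j)})$ with $\|\Psi^{(j)}\|_\infty\to1$ and
\[ \lim_j\|\Psi^{(j)}-\Psi\|\le\frac{\eps_s}3,\qquad
\lim_j\|S_{F_s,\Psi^{(j)}}^*h_s\|^2\ge\frac{c-\eps_s/2}{1+\delta_s}>c-\eps_s. \]
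So $\Phi_s=\Psi^{(j)}$ satisfies (\ref{eq:ind}) and (\ref{eq:ind2}) for large $j$. The limit $\Phi$ is admissible by Lemma \ref{lem:adm}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FT}]
Nondiscrete [IN]-groups have no frame of translates \cite[Section 2]{FO}, so (a) implies (d). The implication from (d) to (b) is trivial for discrete groups and is Theorem \ref{thm:main}(ii) otherwise. The projection onto an invariant subspace commutes with translations and maps an orthonormal basis to a tight frame, so (b) implies (c). Clearly (c) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:samp}]
By \cite[Theorem 2.5]{Fu}, a sampling space is the range of right convolution by a selfadjoint idempotent in $\LL(G)$, and this idempotent is admissible.

Conversely, a square-integrable $(\pi,\cH)$ is equivalent to left translation on an invariant subspace with finite $\dim_G$. By Theorem \ref{thm:main}(iii) there is an admissible $\Phi$ such that $\pi(\Gamma)\Phi$ is a tight frame. Then $V_\Phi(\cH)$ is a sampling space by \cite[Proposition 2.2]{Fu}. If $\pi(\Gamma)\Phi$ is a multiple of an orthonormal basis, its coefficient map $R_\Gamma V_\Phi$ is onto.
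\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:irr}]
We use Iwasawa's theorem \cite{Iw} that the commutator subgroup of a connected [IN]-group is relatively compact.

Let $G$ be exponential, and let $N$ be the subgroup acting by scalars. By results of Bekka and Ludwig \cite{BL}, in the form given in \cite[Section 2]{Ou4}, $G/N$ is exponential and $\pi$ is mixing modulo $N$. If $G/N$ is abelian, the orthonormal basis is provided by \cite[Theorem 1.2]{Ou4}. Otherwise $G/N$ is not an [IN]-group, because it has no nontrivial compact subgroup, and Theorem \ref{thm:mixing} applies.

Let $G$ be semisimple. As $\pi$ is infinite-dimensional, some noncompact simple factor $G_1$ acts nontrivially. The $G_1$-fixed vectors form a $G$-invariant subspace, which must be zero. By the Howe--Moore theorem \cite{HM}, the matrix coefficients of $\pi|_{G_1}$ vanish at infinity. Apply Theorem \ref{thm:mixing} to $\pi|_{G_1}$.
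\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
First let $G$ be connected, simply connected and nilpotent, and let $\gamma\in\Gamma$ have finitely many conjugates in $\Gamma$. Its centraliser $\exp\ker({\rm Ad}\,\gamma-I)$ in $G$ is connected and contains a lattice of $G$. Hence it equals $G$ \cite[Theorem 2.1]{Ra}, and $\gamma\in Z$.

In general, choose a Borel set $A$ whose translates $\gamma A$ partition $G$. Then $\LL(G)=\ell^2(\Gamma)\otimes\LL(A)$, with $\Gamma$ acting on the first factor. The commutant $\mathcal N=\lambda_G(\Gamma)'$ has the faithful normal semifinite trace $t(T)={\rm Tr}(\chi_AT\chi_A)$. Let $p\in\mathcal N$ be the projection onto $\cH$, and let $q\in\mathcal N$ be the projection onto $\ell^2(\Gamma)\otimes\CC v$ for a unit vector $v$.

The coefficient map of a normalised tight frame $\lambda_G(\Gamma)\Phi$ is a $\Gamma$-equivariant isometry $W:\cH\to\ell^2(\Gamma)$. Every such isometry arises in this way, with $\Phi=W^*\delta_e$. The frame is an orthonormal basis iff $W$ is onto. So a tight frame exists iff $p\precsim q$ in $\mathcal N$, and an orthonormal basis exists iff $p\sim q$.

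The centre of $\mathcal N$ is that of $\lambda_G(\Gamma)''$. Its elements are convolutions by square-summable class functions on $\Gamma$, and by assumption these are supported in $Z$. Hence the central projections are exactly the $z_B$. We claim that
\begin{equation}\label{eq:traces}
t(z_Bq)=\mu_{\widehat Z}(B),\qquad t(z_Bp)=\covol(\Gamma)\,\omega_\cH(B).
\end{equation}
The first equality holds because $\mu_{\widehat Z}$ is the spectral measure of $\delta_e$. For the second it suffices to show $t(p)=\mu_G(A)\tau(P)$ for every invariant subspace $\LL(G)P$, and to apply this to $z_B\cH$. If $\tau(P)<\infty$, then $P$ is an $\LL$-function and $p$ has the integral kernel $P(y^{-1}x)$. Thus
\[ t(p)=\|p\chi_A\|_\HS^2=\mu_G(A)\|P\|^2=\mu_G(A)\tau(P). \]
A general $P$ is an orthogonal sum of projections of finite trace, and the claim follows.

The conditions in (i) and (iii) are necessary by (\ref{eq:traces}). Conversely, assume the inequality in (i). The comparison theorem \cite[Theorem V.1.8]{Ta} gives a central projection $z$ with $zq\precsim zp$ and $(1-z)p\precsim(1-z)q$. Since $t(zp)\le t(zq)<\infty$ and $t$ is faithful, $zp\sim zq$. Therefore $p\precsim q$. If equality holds, then $t(p)=t(q)=1$, and so $p\sim q$.

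Part (ii) follows from
\[ \|V_\Phi f\|^2=\int_{G/\Gamma}\sum_{\gamma\in\Gamma}|\langle\lambda_G(x^{-1})f,\lambda_G(\gamma)\Phi\rangle|^2\,d(x\Gamma)=\covol(\Gamma)\|f\|^2. \qedhere \]
\end{proof}

\section{The Heisenberg group as an example}

Let $\HH=\RR^3$ with the product $(p,q,t)(p',q',t')=(p+p',q+q',t+t'+(pq'-qp')/2)$. The Plancherel measure is $|h|\,dh$, so $\dim_\HH\cH=\int m(h)|h|\,dh$.

\medskip\noindent
{\bf 1. Lattices.} In the notation of Example \ref{ex:fuhr}, $\widehat Z=\RR/r^{-1}\ZZ$ and $d\mu_{\widehat Z}=r\,dh$. The condition in Theorem \ref{thm:lattice}(i) becomes
\[ \sum_{k\in\ZZ}m(h+\tfrac kr)\,|h+\tfrac kr|\le\frac1{dr}\qquad\mbox{almost everywhere.} \]
It forces $m$ to vanish outside $[-1/r,1/r]$, and so it is equivalent to (\ref{eq:fuhr}). For $0<h<1/r$, equality reads
\[ m(h)\,rh+m(h-\tfrac1r)(1-rh)=1/d. \]
If $rh$ is irrational, this means that the integers $m(h)$ and $m(h-\frac1r)$ both equal $1/d$. Hence an orthonormal basis of lattice translates exists iff $d=1$ and $m=\chi_{[-1/r,1/r]}$. Up to automorphisms and equivalence, the example of \cite{CM} is the only one.

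\medskip\noindent
{\bf 2. Arbitrary discrete sets.} For $y_j=(0,j,0)$ we have $y_j(p,q,t)y_j^{-1}=(p,q,t-jp)$, which tends to infinity whenever $p\ne0$. So $\HH$ is not an [IN]-group, and this sequence can serve in Lemma \ref{lem:escape}. By Theorem \ref{thm:main}, every invariant subspace of $\LL(\HH)$, including the whole space, has an orthonormal basis of translates. It is equivalent to a sampling space with surjective restriction map iff $\int m(h)|h|\,dh<\infty$. For instance, this applies to
\[ m=\sum_{k\ge1}\chi_{[k,\,k+k^{-3})}\qquad\mbox{and}\qquad m(h)=\lceil|h|^{-3/2}\rceil\,\chi_{[-1,1]}(h). \]
The first space is not bandlimited, and the second has unbounded multiplicity. In both cases $m(h)|h|$ is essentially unbounded, so (\ref{eq:fuhr}) fails for every lattice.

\begin{thebibliography}{99}
\bibitem{Be} B. Bekka: {\em Square integrable representations, von Neumann algebras and an application to Gabor analysis.} J. Fourier Anal. Appl. {\bf 10} (2004), 325--349.
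\bibitem{BL} M.E.B. Bekka and J. Ludwig: {\em Complemented $*$-primitive ideals in $L^1$-algebras of exponential Lie groups and of motion groups.} Math. Z. {\bf 204} (1990), 515--526.
\bibitem{CM} B. Currey and A. Mayeli: {\em A density condition for interpolation on the Heisenberg group.} Rocky Mountain J. Math. {\bf 42} (2012), 1135--1151.
\bibitem{Di} J. Dixmier: {\em $C^*$-Algebras.} North-Holland, Amsterdam, 1977.
\bibitem{FOSZ} D. Freeman, E. Odell, Th. Schlumprecht and A. Zs\'ak: {\em Unconditional structures of translates for $L_p(\RR^d)$.} Israel J. Math. {\bf 203} (2014), 189--209.
\bibitem{Fu} H. F\"uhr: {\em Sampling theorems for the Heisenberg group.} arXiv:math/0110274 (2001).
\bibitem{Fu2} H. F\"uhr: {\em Abstract Harmonic Analysis of Continuous Wavelet Transforms.} Lecture Notes in Math. 1863, Springer, Berlin, 2005.
\bibitem{FO} H. F\"uhr and V. Oussa: {\em Groups with frames of translates.} arXiv:1802.02658.
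\bibitem{GR} K. Gr\"ochenig and D. Rottensteiner: {\em Orthonormal bases in the orbit of square-integrable representations of nilpotent Lie groups.} J. Funct. Anal. {\bf 275} (2018), 3338--3379.
\bibitem{HM} R.E. Howe and C.C. Moore: {\em Asymptotic properties of unitary representations.} J. Funct. Anal. {\bf 32} (1979), 72--96.
\bibitem{Iw} K. Iwasawa: {\em Topological groups with invariant compact neighborhoods of the identity.} Ann. of Math. {\bf 54} (1951), 345--348.
\bibitem{MZ} D. Montgomery and L. Zippin: {\em Topological Transformation Groups.} Interscience, New York, 1955.
\bibitem{Mo} R.D. Mosak: {\em Central functions in group algebras.} Proc. Amer. Math. Soc. {\bf 29} (1971), 613--616.
\bibitem{Ou1} V. Oussa: {\em Sampling and interpolation on some non-commutative nilpotent Lie groups.} arXiv:1210.3408.
\bibitem{Ou2} V. Oussa: {\em Regular sampling on metabelian nilpotent Lie groups.} arXiv:1508.00872.
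\bibitem{Ou3} V. Oussa: {\em Orthonormal bases arising from nilpotent actions.} Trans. Amer. Math. Soc. {\bf 377} (2024).
\bibitem{Ou4} V. Oussa: {\em Near-Parseval orbit frames for irreducible unitary representations: from mixing and expansion.} arXiv:2608.15182 (2026).
\bibitem{Ra} M.S. Raghunathan: {\em Discrete Subgroups of Lie Groups.} Springer, Berlin, 1972.
\bibitem{RV} M. Rudelson and R. Vershynin: {\em Hanson--Wright inequality and sub-gaussian concentration.} Electron. Commun. Probab. {\bf 18} (2013), no. 82.
\bibitem{Ta} M. Takesaki: {\em Theory of Operator Algebras I.} Springer, New York, 1979.
\end{thebibliography}

\end{document}
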